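\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\zt{\zeta}
\def\ep{\epsilon}
\def\om{\omega}
\def\Ga{\Gamma}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\Z{\mathcal Z}
\def\Y{\mathfrak Y}
\def\B{\mathfrak B}
\def\J{\mathfrak J}
\def\Sg{\mathfrak S}
\def\<{\langle}
\def\>{\rangle}
\def\spn{\operatorname{span}}
\def\lt{\operatorname{lt}}
\begin{document}
\title{The Depth of Multiple $t$-Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiple $t$-values are obtained from the series for multiple zeta values by
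keeping only odd denominators. We determine their depth filtration completely at
the motivic level. The multiple $t$-values of depth at most $r$ with no argument
1 span, over $\Q[\pi^2]$, exactly the space spanned by the multiple zeta values
whose arguments are 2's and at most $r$ 3's. Their dimensions by weight and depth
are given by the Broadhurst--Kreimer series with the cusp form terms deleted. This
confirms, in all depths, the prediction about depth made by a basis conjecture of
Kaneko and Tsumura. We also show that every alternating multiple zeta value can be
written in terms of multiple $t$-values and $\log2$ with no increase in depth, and
that the depth-graded dimensions of all motivic multiple $t$-values are binomial
coefficients.
\end{abstract}

\section{Introduction}

To a string of positive integers $i_1,\dots,i_k$ with $i_1>1$ one attaches the
multiple zeta value and the multiple $t$-value
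\[
\zt(i_1,\dots,i_k)=\sum_{n_1>\dots>n_k\ge1}\frac1{n_1^{i_1}\cdots n_k^{i_k}},\qquad
t(i_1,\dots,i_k)=\sum_{\substack{n_1>\dots>n_k\ge1\\ \text{$n_j$ odd}}}
\frac1{n_1^{i_1}\cdots n_k^{i_k}},
\]
both of weight $i_1+\dots+i_k$ and depth $k$. M. E. Hoffman \cite{H} began the
systematic study of the second family, and raised the question of how it is related
to the first. He recorded a conjecture of M. Kaneko and H. Tsumura (see
\cite[Conj. 2.4]{H} and \cite{KTs}) that the numbers
\begin{equation}
\label{KT}
t(2)^jt(n_1,\dots,n_r),\qquad j,r\ge0,\quad\text{all $n_i$ odd and at least 3},
\end{equation}
are a basis for the space spanned by the multiple zeta values.

This conjecture makes a strong prediction about depth. For multiple zeta values,
depth is governed by modular forms: according to D. J. Broadhurst and D. Kreimer
\cite{BK}, the dimension in weight $n$ and depth $r$, modulo lower depth, should be
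the coefficient of $X^nY^r$ in
\begin{equation}
\label{BK}
\frac{1+E(X)Y}{1-O(X)Y+S(X)Y^2-S(X)Y^4},
\end{equation}
where $E(X)=X^2/(1-X^2)$, $O(X)=X^3/(1-X^2)$, and $S(X)$ counts cusp forms for
$SL_2(\mathbb Z)$. The numbers (\ref{KT}) are counted without any reference to cusp
forms. So the conjecture says that the modular corrections disappear when depth is
measured with multiple $t$-values, and that these reach each multiple zeta value in
the least depth that the motivic coaction permits.

In this paper we prove that prediction. Our main result (Theorem \ref{main} below)
implies that for every $r\ge0$,
\begin{multline}
\label{intro}
\spn_{\Q[\pi^2]}\{t(i_1,\dots,i_k)\mid k\le r,\ \text{all $i_j\ge2$}\}\\
=\spn_{\Q}\{\zt(i_1,\dots,i_k)\mid\text{all $i_j\in\{2,3\}$, at most $r$ of them 3}\}.
\end{multline}
Further, any multiple zeta value of depth $r$ is a rational linear combination of
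multiple $t$-values of depth at most $r$ with no argument 1. For the motivic multiple
$t$-values with no argument 1, the counterpart of (\ref{BK}) is exactly
\begin{equation}
\label{tBK}
\frac{1+E(X)Y}{1-O(X)Y}.
\end{equation}
In weight 12, for example, the dimensions in depths $1,2,3,4$ are $1,4,6,1$, while
(\ref{BK}) gives $1,3,6,2$.

There are similar results when the argument 1 is allowed. By \cite[Cor. 4.1]{H}, a
multiple $t$-value is a combination of alternating multiple zeta values of the same
depth. Theorem \ref{alt} is the converse: every alternating multiple zeta value of
depth $r$ is a rational linear combination of products
\[
(\log2)^j\,t(i_1,\dots,i_k),\qquad j+k\le r.
\]
We also find that the motivic multiple $t$-values of weight $n$ and depth $r$ span,
modulo lower depth, a space of dimension
\begin{equation}
\label{pascal}
\binom{\lfloor\frac{n+r-3}2\rfloor}{r-1},\qquad 1\le r\le n-1.
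\end{equation}
The sum of these numbers over $r$ is the $n$th Fibonacci number, in agreement with
\cite[Conj. 2.2]{H}. All our statements about spanning hold for the real numbers,
and for them the motivic dimensions are upper bounds.

The closest earlier work is of two kinds. In low depth, Kaneko and K. Tasaka
\cite{KT} conjectured that double zeta values of even weight are combinations of
double $t$-values. Z. Jin and J. Li \cite{JL} proved this, and showed that the
motivic multiple $t$-values with odd arguments give depth-graded bases in depths 2
and 3. In arbitrary depth, T. Murakami \cite{Mu} proved that multiple $t$-values with
no argument 1 are combinations of multiple zeta values (see \cite{CHS} for an
explicit formula), and that those with arguments 2 and 3 span all multiple zeta
values. S. Charlton \cite{Ch} proved that regularized multiple $t$-values with
arguments 1 and 2 span all alternating multiple zeta values, and obtained the
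Fibonacci lower bound for the motivic dimension. In weight $n$ the members of these
two spanning sets have depth at least $n/3$ and $n/2$ respectively, so they do not
determine the depth filtration.

In \S2 we reduce the problem to the linear independence of some explicit
polynomials. Such statements are usually proved by reduction mod 2, following
P. Deligne \cite{D} and F. Brown \cite{Br}. That cannot work directly here: mod 2 our
polynomials coincide with those for multiple zeta values, which cusp forms make
dependent. In \S3 we construct a second representation of the Lie algebra that
produces the polynomials. In \S4 we differentiate a supposed relation, transfer it to
the second representation, and only then reduce mod 2. The results stated above are
deduced in \S5 and \S6.

We do not prove the conjecture of Kaneko and Tsumura itself. What remains is to
remove the even arguments from the left-hand side of Eq. (\ref{intro}). In \S7 we
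show that in each fixed depth this can be done up to a proportion of the dimension
that tends to zero as the weight grows.

\section{Motivic multiple $t$-values and their leading terms}

Let $\HH$ be the algebra of motivic alternating multiple zeta values \cite{Gl}. It is
graded by weight, and is spanned by motivic iterated integrals $I(0;a_1,\dots,a_n;1)$
with $a_i\in\{0,\pm1\}$. From now on $\zt$, $t$, $\log 2$ and $\pi^2$ denote elements
of $\HH$; statements about real numbers follow by applying the period homomorphism.

For signs $\ep_1,\dots,\ep_r$, put $\eta_i=\ep_i\cdots\ep_r$. The motivic version of
the sum of $\prod_i\ep_i^{n_i}n_i^{-k_i}$ over $0<n_1<\dots<n_r$ is
\begin{equation}
\label{itint}
(-1)^rI(0;\eta_1,\{0\}_{k_1-1},\dots,\eta_r,\{0\}_{k_r-1};1),
\end{equation}
where $\{a\}_n$ means $n$ repetitions of $a$. When $r=1$ we write it as
$\zt(k_1;\ep_1)$. Divergent sums are shuffle-regularized, with $\zt(1;1)=0$; they are
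then combinations of convergent sums of the same depth. Multiplying (\ref{itint}) by
$2^{-r}\ep_1\cdots\ep_r$ and summing over all signs defines $t(k_r,\dots,k_1)$.

We use superscripts for filtrations. Let $\A^r$ be the span of the elements
(\ref{itint}) of depth at most $r$, let $\T^r$ be the span of the convergent multiple
$t$-values of depth at most $r$, and let $\M^r$ be the span of those that have no
argument 1. Thus $\M^r\subset\T^r\subset\A^r$, and all three are $\Q$ when $r=0$. The
shuffle and harmonic product rules hold in $\HH$ \cite{Go2}, so each of these
filtrations is compatible with multiplication. Also, $t(2i)$ is a nonzero rational
multiple of $\pi^{2i}$. We write $\Z\subset\HH$ for the span of the motivic multiple
zeta values.

Let $\U=\Q\<f_1,f_3,f_5,\dots\>$, with the shuffle product and the deconcatenation
coproduct. We use the following structure theorem \cite{DG,D,Br,Gl}.

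\begin{thm}
\label{struct}
There is a graded algebra isomorphism $\HH\cong\U[\pi^2]$ sending $\log2$ to $f_1$
and $\zt(m)$ to $f_m$ for odd $m\ge3$. It identifies $\HH/\pi^2\HH$ with $\U$, the
motivic coaction $\Delta:\HH\to\U\otimes\HH$ with deconcatenation (where
$\Delta\pi^2=1\otimes\pi^2$), and $\Z$ with the elements not involving $f_1$.
\end{thm}

We fix such an isomorphism. By the formula of A. B. Goncharov and Brown \cite{Go,Br},
\begin{multline}
\label{coact}
\Delta I(a_0;a_1,\dots,a_n;a_{n+1})=\\
\sum\ \prod_{p=0}^kI(a_{i_p};a_{i_p+1},\dots,a_{i_{p+1}-1};a_{i_{p+1}})
\otimes I(a_0;a_{i_1},\dots,a_{i_k};a_{n+1}),
\end{multline}
summed over $0=i_0<i_1<\dots<i_{k+1}=n+1$. The left-hand factors lie in $\U$, where
they have these standard properties \cite{Gl}. They obey the rule for composition of
paths, and do not change when all entries are negated. They vanish in positive weight
if the two endpoints agree, or if all inner entries are 0. Finally, for
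$\eta,\be=\pm1$,
\begin{equation}
\label{depthone}
I(0;\{0\}_a,\eta,\{0\}_b;\be)=-(-1)^a\binom{a+b}{a}\zt(a+b+1;\eta\be).
\end{equation}

Let $\U^r$ be the span of the words of length at most $r$ in $\U$, and let
$\C^r=\U^r[\pi^2]$ be the coradical filtration, with $\C^{-1}=0$. For odd $m$, let
$\partial_m$ be the $\Q[\pi^2]$-linear map that removes an initial $f_m$ from a word
and kills all other words.

To describe $\partial_m$ on multiple $t$-values we use the free associative algebra
$\Y=\Q\<y_1,y_2,\dots\>$, with the inner product $\<\ ,\ \>$ that makes the words
orthonormal. As in \cite{Br2}, we identify its part of length $r$ with
$\Q[x_1,\dots,x_r]$ by
\[
y_{k_1}\cdots y_{k_r}\longleftrightarrow x_1^{k_1-1}\cdots x_r^{k_r-1}.
\]
We write $L_P$ and $R_P$ for left and right multiplication by $P\in\Y$. For a
symmetric polynomial $K(u,v)$, let $\de_K$ be the derivation of $\Y$ that sends an
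element $h$ of length one to $K(x_1,x_2)(h(x_1)-h(x_2))$. Thus $\de_Ky_1=0$, and if
$P$ has length $r-1$, then
\begin{equation}
\label{delta}
\de_KP=\sum_{i=1}^{r-1}K(x_i,x_{i+1})
\bigl[P(x_1,\dots,\widehat{x_{i+1}},\dots,x_r)-P(x_1,\dots,\widehat{x_i},\dots,x_r)\bigr].
\end{equation}
For odd $m$ we abbreviate $\de_{(u-v)^{m-1}}$ to $\de_m$; note that
$\de_1=R_{y_1}-L_{y_1}$. Put $c_m=2^m-1$ and
\[
D_1=2L_{y_1}-R_{y_1},\qquad D_m=c_mL_{y_m}+\de_m\quad(m=3,5,7,\dots).
\]
For a word $w=y_{k_1}\cdots y_{k_r}$ let $T(w)=2^{k_1+\dots+k_r}t(k_r,\dots,k_1)$.

The next result is a form of known coaction formulas \cite{Gl,JL,Mu,Ch}. We include
the proof to fix the normalization.

\begin{prop}
\label{lead}
We have $\A^r\subset\U^r\oplus\pi^2\C^{r-1}$. If $w$ is a word of length $r$ in $\Y$,
then $T(w)$ is congruent mod $\C^{r-1}$ to
\[
\lt(w)=\sum_{\text{$m_1,\dots,m_r$ odd}}\<D_{m_1}\cdots D_{m_r}1,w\>\,f_{m_1}\cdots f_{m_r}.
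\]
Also, $\partial_1t(i_1,\dots,i_k,1)=t(i_1,\dots,i_k)$ when $i_1>1$.
\end{prop}

\begin{proof}
The map $\partial_m$ is obtained from $\Delta$ by taking the coefficient of the
one-letter word $f_m$ in the left factor. This coefficient vanishes on products, so in
Eq. (\ref{coact}) we need only the terms that cut out $m$ consecutive entries. Apply
this to (\ref{itint}). A cut containing no $\eta_i$ contributes 0, so
$\partial_m\A^r\subset\A^{r-1}$. Hence
$\partial_{m_r}\cdots\partial_{m_1}\A^r\subset\Q$, which is the first assertion.

A cut containing two or more $\eta_i$ contributes an element of $\A^{r-2}$. Any other
cut is a string $v=(\{0\}_a,\eta_i,\{0\}_b)$ with $a+b=m-1$, lying between entries
$\al$ and $\be$. Modulo products, $I(\al;v;\be)=I(0;v;\be)-I(0;v;\al)$. The first
term vanishes unless $\be$ is the entry $\eta_{i+1}$ (with $\eta_{r+1}=1$), and the
second vanishes unless $\al$ is the entry $\eta_{i-1}$.

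Let $Z(\ep_1,\dots,\ep_r|x_1,\dots,x_r)$ be the series whose coefficient of
$\prod_i x_i^{k_i-1}$ is (\ref{itint}), and let $\la(\ep)=\partial_m\zt(m;\ep)$. By
Eq. (\ref{depthone}), modulo $\A^{r-2}$ we have
\begin{align*}
\partial_mZ\equiv{}&\la(\ep_1)x_1^{m-1}Z(\ep_2,\dots,\ep_r|x_2,\dots,x_r)\\
&+\sum_{i=1}^{r-1}(x_i-x_{i+1})^{m-1}
\la(\ep_{i+1})Z(\dots,\ep_i\ep_{i+1},\dots|\dots,\widehat{x_{i+1}},\dots)\\
&-\sum_{i=1}^{r-1}(x_i-x_{i+1})^{m-1}
\la(\ep_i)Z(\dots,\ep_i\ep_{i+1},\dots|\dots,\widehat{x_i},\dots),
\end{align*}
with equality when $m=1$. Now multiply by $2^{-r}\ep_1\cdots\ep_r$, sum over the
signs, and rescale weight $n$ by $2^n$. In the first line $\la$ is replaced by
$2^{m-1}(\la(1)-\la(-1))$, and in the other two by $2^{m-1}(\la(1)+\la(-1))$. For
$m\ge3$ we have $\la(1)=1$ and $\la(-1)=2^{1-m}-1$, so these numbers are $c_m$ and 1.
For $m=1$ we have $\la(1)=0$ and $\la(-1)=-1$, so they are 1 and $-1$. Comparing with
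Eq. (\ref{delta}) gives
\[
\partial_mT(w)\equiv\sum_{\text{words $w'$}}\<D_mw',w\>T(w')\pmod{\A^{r-2}}.
\]
Iteration proves the second assertion, and the equality for $m=1$ proves the third.
\end{proof}

For example, $D_3D_31=49x_1^2x_2^2+7(x_1-x_2)^2(x_1^2-x_2^2)$ contains the term
$14x_1x_2^3$. So $2^6t(4,2)$ has leading term $14f_3f_3=7\zt(3)^2$, as it should by
the formula $t(4,2)=\frac17t(3)^2-\frac17t(6)$ of \cite[App. A]{H}.

\section{A commutation relation}

For a symmetric polynomial $K(u,v)$ define an operator on $\Y$ by
\[
\Ga_K=L_{K(0,x_1)}+\de_K ,
\]
and write $K_{ij}$ for $K(x_i,x_j)$. The commutator of two such operators depends
only on a single polynomial in three variables. This is a version of the
infinitesimal braid relations.

\begin{lem}
\label{comm}
For symmetric polynomials $K$ and $K'$, let
\[
\om(x_0,x_1,x_2)=K_{12}(K'_{01}-K'_{02})+K_{01}(K'_{02}-K'_{12})+K_{02}(K'_{12}-K'_{01}).
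\]
Then $[\Ga_K,\Ga_{K'}]$ is the sum of $L_{\om(0,x_1,x_2)}$ and the derivation that
sends an element $h$ of length one to $\om(x_1,x_2,x_3)(h(x_1)-h(x_3))$.
\end{lem}

\begin{proof}
With $a=K(0,x_1)$ and $a'=K'(0,x_1)$, the commutator is $L_P+[\de_K,\de_{K'}]$, where
\begin{align*}
P&=[a,a']+\de_Ka'-\de_{K'}a\\
&=K_{01}K'_{02}-K'_{01}K_{02}+K_{12}(K'_{01}-K'_{02})-K'_{12}(K_{01}-K_{02})
\end{align*}
with $x_0=0$. This is $\om(0,x_1,x_2)$. Writing $h_i=h(x_i)$, we have from
Eq. (\ref{delta})
\begin{multline*}
\de_K\de_{K'}h=K_{12}\bigl[K'_{13}(h_1-h_3)-K'_{23}(h_2-h_3)\bigr]\\
+K_{23}\bigl[K'_{12}(h_1-h_2)-K'_{13}(h_1-h_3)\bigr].
\end{multline*}
The coefficient of $h_2$ is symmetric in $K$ and $K'$, so it cancels in the
commutator. The coefficient of $h_1$ in the commutator is $\om(x_1,x_2,x_3)$, and the
three coefficients add up to zero.
\end{proof}

Let $\rho:\Y\to\operatorname{End}(\Y)$ be the algebra homomorphism with
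$\rho(h)=\Ga_{h(u+v)}$ for $h$ of length one.

\begin{prop}
\label{rep}
For odd $m$ and $P\in\Y$,
\[
[\Ga_{(u-v)^{m-1}},\rho(P)]=\rho(\de_mP).
\]
\end{prop}

\begin{proof}
Both sides obey the Leibniz rule in $P$, so we may assume $P=h$ has length one. Then
$\de_mh=q(x_1,x_2)$, where $q(u,v)=(u-v)^{m-1}(h(u)-h(v))$. Since $m$ is odd, $q$ is
antisymmetric, and we can write
\[
q(u,v)=\sum_j\bigl(a_j(u)b_j(v)-b_j(u)a_j(v)\bigr).
\]
So the right-hand side is $\sum_j[\Ga_{a_j(u+v)},\Ga_{b_j(u+v)}]$.

Put $\al=x_0+x_1$, $\be=x_0+x_2$ and $\ga=x_1+x_2$. The polynomials $\om$ of Lemma
\ref{comm} for these commutators add up to
\begin{equation}
\label{cyc}
q(\al,\be)+q(\be,\ga)+q(\ga,\al).
\end{equation}
On the left-hand side we have $K=(u-v)^{m-1}$ and $K'=h(u+v)$. Here
\[
K_{12}=(\al-\be)^{m-1},\qquad K_{01}=(\be-\ga)^{m-1},\qquad K_{02}=(\ga-\al)^{m-1},
\]
while $K'_{01}=h(\al)$, $K'_{02}=h(\be)$ and $K'_{12}=h(\ga)$. Thus $\om$ is again
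(\ref{cyc}), and the two sides agree by Lemma \ref{comm}.
\end{proof}

Let $\mathfrak l\subset\Y$ be the free Lie algebra on the $y_k$. We have just seen
that $\de_my_k$ is a sum of commutators, so $\de_m$ preserves $\mathfrak l$. Let
$\mathfrak s$ be the free Lie algebra on symbols $s_3,s_5,\dots$, and form the
semidirect product
\[
\mathfrak g=\mathfrak l\rtimes\mathfrak s,\qquad [s_m,P]=\de_mP\quad(P\in\mathfrak l).
\]
We now have two representations of $\mathfrak g$ on $\Y$. The first sends $P$ to
$L_P$ and $s_m$ to $\de_m$, so that
\[
\si_m=c_my_m+s_m
\]
acts as $D_m$. The second, provided by Proposition \ref{rep}, sends $P$ to $\rho(P)$
and $s_m$ to $\Ga_{(u-v)^{m-1}}$. We denote it by $\rho$ as well.

We also need the derivation $\nabla$ of $\Y$ with $\nabla y_k=(k-1)y_{k-1}$ and
$\nabla y_1=0$. On polynomials it is $\sum_i\partial/\partial x_i$. It kills
$x_i-x_{i+1}$, so by Eq. (\ref{delta}) it commutes with every $\de_m$. Hence it
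extends from $\mathfrak l$ to a derivation of $\mathfrak g$ that vanishes on
$\mathfrak s$.

\section{An independence theorem}

Let $\J$ be the two-sided ideal of $\Y$ generated by $y_1$, and let $\B=\Y/\J$. In
length $r$, the ideal $\J$ is spanned by the monomials not divisible by
$x_1\cdots x_r$. It is preserved by $\nabla$, by every $D_m$, and by every $\Ga_K$.
Since $\rho(y_1)=L_{y_1}+\de_1=R_{y_1}$, we have
\begin{equation}
\label{kill}
\rho(P)=0\ \text{on $\B$}\qquad\text{for all $P\in\J$}.
\end{equation}

For $n\ge1$ put $e_n=\si_{2n+1}/(4n)$. Then $\rho(e_n)=\Ga_{K_n}$, where
\[
K_n(u,v)=\frac{(u-v)^{2n}+(2^{2n+1}-1)(u+v)^{2n}}{4n}.
\]
Up to simple factors, these are the polynomials that describe the generators of
A. Keilthy's block-graded Lie algebra \cite{Ke}. The representation $\rho$ was
suggested by that work and by the unramified Euler sums of C. Glanois \cite{Gl2}. We
write $\mathbb Z_{(2)}$ for the ring of rationals with odd denominator.

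\begin{lem}
\label{modtwo}
The polynomial $K_n$ has coefficients in $\mathbb Z_{(2)}$, and
$K_n\equiv uv(u+v)^{2n-2}\pmod2$. For each $r\ge1$, the elements
\[
\de_{K_{n_1}}\cdots\de_{K_{n_{r-1}}}y_{2n_r},\qquad n_1,\dots,n_r\ge1,
\]
are linearly independent over $\mathbb F_2$ after reduction modulo 2 and $\J$.
\end{lem}

\begin{proof}
We have
\[
K_n=\frac{2^{2n-1}}n(u+v)^{2n}-\sum_{i=0}^{n-1}\frac1{2i+1}\binom{2n-1}{2i}u^{2i+1}v^{2n-2i-1}.
\]
Now $2^{2n-1}/n\in2\mathbb Z_{(2)}$ and $\binom{2n-1}{2i}\equiv\binom{n-1}i\pmod 2$.
So $K_n\equiv uv(u^2+v^2)^{n-1}$, which proves the first statement.

From here on we work mod 2. For $P$ of length $j$, let $p(P)$ be the sum of those
terms of $P$ that have odd degree in $x_j$ and even degree in every other variable.
Each term of $K_n$ has odd degree in both $u$ and $v$. So in Eq. (\ref{delta}) for
$\de_{K_n}P$, the omitted variable always occurs to an odd power, and only the term
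that omits the last variable contributes to $p(\de_{K_n}P)$. That is,
\[
p(\de_{K_n}P)=x_jx_{j+1}(x_j+x_{j+1})^{2n-2}\,p(P).
\]
Starting from $y_{2n_r}=x_1^{2n_r-1}$, we find that $p$ sends the element in the
statement to
\[
x_1^2\cdots x_{r-1}^2x_r\cdot
x_1^{2n_r-2}(x_1+x_2)^{2n_{r-1}-2}\cdots(x_{r-1}+x_r)^{2n_1-2}.
\]
The linear forms $x_1,x_1+x_2,\dots,x_{r-1}+x_r$ are independent, so these polynomials
are linearly independent. They are all divisible by $x_1\cdots x_r$, so they stay
independent mod $\J$. As $p$ preserves $\J$, the result follows.
\end{proof}

\begin{thm}
\label{indep}
The elements $D_{m_1}\cdots D_{m_r}1$, with $r\ge0$ and all $m_i$ odd and at least 3,
are linearly independent in $\B$.
\end{thm}

\begin{proof}
Let $\Sg$ be the free associative algebra on generators $X_3,X_5,\dots$, and define
$\Phi:\Sg\to\B$ by $\Phi(F)=F(D_3,D_5,\dots)1$. This map preserves length, and we must
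show it is injective.

Make $\Sg$, $\Y$ and $\B$ into Hopf algebras with primitive generators. Both $L_{y_m}$
and $\de_m$ are coderivations, the latter because it preserves $\mathfrak l$. Hence
$\Phi$ is a map of coalgebras. Suppose $F\ne0$ is a homogeneous element of $\ker\Phi$
of least length $r$; clearly $r\ge1$. The reduced coproduct of $F$ involves only
shorter words, and it is killed by $\Phi\otimes\Phi$, so it is zero. Thus $F$ is
primitive, which means it is a Lie polynomial \cite[Thm. 1.4]{R}.

We may therefore evaluate $F$ in $\mathfrak g$:
\[
F(\si_3,\si_5,\dots)=P+F(s_3,s_5,\dots),\qquad P\in\mathfrak l.
\]
Apply both sides to $1\in\Y$ in the first representation. Since $\de_m1=0$, we get
$P=F(D_3,D_5,\dots)1$, so $P\in\J$. Since $\nabla$ vanishes on $\mathfrak s$,
\[
\nabla F(\si_3,\si_5,\dots)=\nabla P\in\J.
\]
Now pass to the second representation. By Eq. (\ref{kill}),
\begin{equation}
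\label{zero}
\rho\bigl(2\nabla F(\si_3,\si_5,\dots)\bigr)1=0\quad\text{in $\B$}.
\end{equation}

Expand $F$ in words in the rescaled generators $X_{2n+1}/(4n)$. After multiplying $F$
by a constant, we may assume that its coefficients $a_{n_1,\dots,n_r}$ are integers,
not all even. We have $2\nabla e_n=c_{2n+1}y_{2n}$, so Eq. (\ref{zero}) reads
\[
\sum_{n_1,\dots,n_r}a_{n_1,\dots,n_r}\sum_{i=1}^rc_{2n_i+1}\,
\Ga_{K_{n_1}}\cdots\Ga_{K_{n_{i-1}}}\,\rho(y_{2n_i})\,
\Ga_{K_{n_{i+1}}}\cdots\Ga_{K_{n_r}}1=0.
\]
All the operators here have coefficients in $\mathbb Z_{(2)}$, so we can reduce mod 2.
Then $K_n(0,v)\equiv0$, so $\Ga_{K_n}$ becomes $\de_{K_n}$, which kills 1. Only the
terms with $i=r$ survive. Since $\rho(y_{2n})1=y_{2n}$ and $c_{2n+1}$ is odd, we obtain
\[
\sum_{n_1,\dots,n_r}a_{n_1,\dots,n_r}\,\de_{K_{n_1}}\cdots\de_{K_{n_{r-1}}}y_{2n_r}\equiv0
\]
modulo 2 and $\J$. By Lemma \ref{modtwo} every $a_{n_1,\dots,n_r}$ is even, a
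contradiction.
\end{proof}

\begin{cor}
\label{indepone}
The elements $D_{m_1}\cdots D_{m_r}1$, with $r\ge0$ and all $m_i$ odd and positive,
are linearly independent in $\Y$.
\end{cor}

\begin{proof}
We first prove this with $L=L_{y_1}$ in place of $D_1$. A product with $j$ factors $L$
gives an element $w_0Lw_1\cdots Lw_j1$ of the $j$th power $\J^j$, where the $w_i$ are
words in $D_3,D_5,\dots$. It is enough to show that these elements are independent in
$\J^j/\J^{j+1}$. We identify this quotient with $\B^{\otimes(j+1)}$ by splitting words
at the letters $y_1$. The case $j=0$ is Theorem \ref{indep}.

For $j\ge1$ put $V=\B^{\otimes j}$, and let $X_m\in\Sg$ act on $V$ by the derivation
$\de_m$. Then $D_m$ acts on $\B\otimes V$ as $D_m\otimes1+1\otimes\de_m$. So for
$F\in\Sg$ with coproduct $\sum F'\otimes F''$, and for $v\in V$,
\[
F(D_3,D_5,\dots)(1\otimes v)=\sum\Phi(F')\otimes F''v.
\]
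The map $F\otimes v\mapsto\sum F'\otimes F''v$ is the identity plus terms with shorter
first factor, so it is injective. Since $\Phi$ is injective too, independence for $j$
follows from independence for $j-1$.

Now let $V'$ be the span of the elements in the statement. The operator $R_{y_1}$
commutes with every $D_m$, and $R_{y_1}1=D_11$. So $V'$ is stable under $R_{y_1}$, and
hence under $L=\frac12(D_1+R_{y_1})$. Thus $V'$ contains the independent family just
considered. In each weight the two families have the same finite number of members,
and the result follows.
\end{proof}

\section{Multiple zeta values as sums of multiple $t$-values}

We use two known facts. The first is Murakami's descent theorem \cite[Thm. 8]{Mu},
that $\M^r\subset\Z$ for all $r$. The second, due to Brown (see \cite{Br} and
\cite[Prop. 2.7]{CK}), is that the $\zt(i_1,\dots,i_k)$ with all $i_j\in\{2,3\}$ and
at most $r$ of them equal to 3 form a basis of $\Z\cap\C^r$. In view of this,
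Eq. (\ref{intro}) is the first equality of our main theorem.

\begin{thm}
\label{main}
For every $r\ge0$,
\[
\Q[\pi^2]\M^r=\Z\cap\C^r
\qquad\text{and}\qquad
\M^r=\Z\cap\A^r=\Z\cap(\U^r\oplus\pi^2\C^{r-1}).
\]
\end{thm}

\begin{proof}
By Murakami's theorem and Proposition \ref{lead},
\[
\M^r\subset\Z\cap\A^r\subset\Z\cap(\U^r\oplus\pi^2\C^{r-1})\subset\Z\cap\C^r.
\]
Fix a weight and a length $r$. Consider the matrix with entries
$\<D_{m_1}\cdots D_{m_r}1,w\>$, whose rows are indexed by strings of odd $m_i\ge3$ and
whose columns are indexed by the words $w$ not containing $y_1$. By Theorem
\ref{indep} its rows are independent. So its columns, which are the leading terms
$\lt(w)$, span all words of that weight and length in $f_3,f_5,\dots$. Each such word
is therefore congruent mod $\Z\cap\C^{r-1}$ to an element of $\M^r$. Induction on $r$
gives the first equality.

For the rest, take $r\ge1$ and $z\in\Z\cap(\U^r\oplus\pi^2\C^{r-1})$. After subtracting
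an element of $\M^r$ we may assume that $z$ lies in
$\Z\cap\C^{r-1}=\Q[\pi^2]\M^{r-1}$. But $\Q[\pi^2]\subset\M^1$, so $z\in\M^r$.
\end{proof}

\begin{cor}
A multiple zeta value of weight $n$ and depth $r$ is a rational linear combination of
multiple $t$-values that have weight $n$, no argument 1, and depth at most
$\min(r,\lfloor\frac{n+1}3\rfloor)$.
\end{cor}

\begin{proof}
It lies in $\Z\cap\A^r=\M^r$. It is also a combination of terms $\pi^{2i}w$ of weight
$n$, with $w$ a word in $f_3,f_5,\dots$ of some length $\ell$. If $i=0$, such a term is
in $\M^\ell$ and $3\ell\le n$. If $i\ge1$, it is in $\M^{\ell+1}$ and
$3(\ell+1)\le n+1$.
\end{proof}

Writing a subscript $n$ for the part of weight $n$, we have the following.

\begin{cor}
The series $\sum_{n,r}\dim(\M^r_n/\M^{r-1}_n)X^nY^r$ is equal to {\rm(\ref{tBK})}.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\M^r/\M^{r-1}$ has a basis consisting of the words of length
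$r$ in $f_3,f_5,\dots$, together with the words of length $r-1$ multiplied by positive
powers of $\pi^2$. For $r\ge1$ these are counted by $O(X)^r+E(X)O(X)^{r-1}$.
\end{proof}

\section{Allowing the argument 1}

Let $\W\subset\U$ be the span of 1 and the words that do not end in $f_1$, and let
$\W^r=\W\cap\U^r$. It is standard that $\W$ is a subalgebra for the shuffle product,
and that $\U$ is the polynomial ring $\W[f_1]$ (see \cite[Ch. 6]{R}).

\begin{lem}
\label{last}
Every convergent multiple $t$-value lies in $\W+\pi^2\HH$.
\end{lem}

\begin{proof}
We work in $\U$, and must show that the part of the coproduct with right factor of
weight one vanishes. Up to a constant, our $t$-value is
\[
\sum_{\eta_1,\dots,\eta_r=\pm1}\eta_1\,I(0;\eta_1,\{0\}_{k_1-1},\dots,\eta_r,\{0\}_{k_r-1};1),
\qquad k_r\ge2.
\]
The relevant terms of Eq. (\ref{coact}) have right factor $I(0;a;1)$, where $a$ is one
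of the entries. This factor vanishes unless $a$ is some $\eta_j=-1$. In that case,
after summing over $\eta_{j+1},\dots,\eta_r$, the left factor is a multiple of
$I(-1;v;1)$. Here $v$ is a word in two letters, namely $0$ and the formal sum of the
letters $1$ and $-1$. It is nonempty because $k_r\ge2$.

Both letters are unchanged by negation, so $I(0;v;-1)=I(0;v;1)$ for every such word
$v$. Composition of paths gives
\[
I(0;v;1)=\sum_{v=v'v''}I(0;v';-1)\,I(-1;v'';1).
\]
By induction on length, $I(-1;v;1)=0$ whenever $v$ is nonempty.
\end{proof}

\begin{thm}
\label{alt}
For every $r\ge0$,
\[
\A^r=\sum_{j=0}^r(\log2)^j\,\T^{r-j}
\qquad\text{and}\qquad
\T^r=\W^r\oplus\pi^2\C^{r-1}.
\]
\end{thm}

\begin{proof}
All the $D_m$, including $D_1$, are coderivations of $\Y$. So $\lt:\Y\to\U$ is the
transpose of a coalgebra map, and is therefore a homomorphism for the shuffle products.
It is onto by Corollary \ref{indepone}. Under the shuffle product $\Y=\Y_0[y_1]$, where
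$\Y_0$ is spanned by 1 and the words not ending in $y_1$, i.e., by the words $w$ for
which $T(w)$ converges. We have $\lt(y_1)=f_1$, and $\lt(\Y_0)\subset\W$ by Lemma
\ref{last}. Since $\lt(\Y_0)[f_1]=\U=\W[f_1]$, it follows that $\lt(\Y_0)=\W$.

So for each word $w\in\W$, of length $\ell(w)$, we can choose
$\tau_w\in\T^{\ell(w)}$ of the same weight with $\tau_w\equiv w$ mod
$\C^{\ell(w)-1}$. Then $\C^r$ has the basis
\begin{equation}
\label{basis}
\pi^{2i}(\log2)^j\tau_w,\qquad i,j\ge0,\quad j+\ell(w)\le r.
\end{equation}
By Proposition \ref{lead}, an element of $\A^r$ involves only those members of this
basis for which $i=0$ or $j+\ell(w)\le r-1$. As $\pi^{2i}\tau_w\in\T^{\ell(w)+1}$, each
of them lies in $(\log2)^j\T^{r-j}$. This proves the first equality, since the reverse
inclusion is clear.

In the second equality, the inclusion $\subset$ follows from Proposition \ref{lead} and
Lemma \ref{last}. For the converse, we claim that
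\begin{equation}
\label{pilog}
\pi^{2i}(\log2)^j\in\T^{j+1}\qquad\text{for $i\ge1$ and $j\ge0$}.
\end{equation}
Granting this, the basis (\ref{basis}) shows that $\pi^2\C^{r-1}\subset\T^r$. Modulo
that subspace the $\tau_w$ with $\ell(w)\le r$ span $\W^r$, and we are done.

We prove (\ref{pilog}) by induction on $j$, the case $j=0$ being clear. Let
$z=t(2i,\{1\}_j)\in\T^{j+1}$. By parity, no word of length $j+1$ in $\U$ has weight
$2i+j$, so $z\in\C^j$. Expand $z$ in the basis elements
$\pi^{2i'}(\log2)^{j'}\tau_w$ with $j'+\ell(w)\le j$.

Modulo $\pi^2$, the element $z$ lies in $\W$ and the $\tau_w$ form a basis of $\W$.
Hence the terms with $i'=0$ have $j'=0$, and they lie in $\T^j$. The terms with
$i'\ge1$ and $j'<j$ lie in $\T^{j+1}$ by the induction hypothesis. The only other
possible term is $c\,\pi^{2i}(\log2)^j$ with $c\in\Q$, and it is the only one that
involves the word $f_1\cdots f_1$ of length $j$. But $\partial_1^jz=t(2i)\ne0$ by
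Proposition \ref{lead}. So $c\ne0$, and (\ref{pilog}) follows.
\end{proof}

\begin{cor}
For $1\le r\le n-1$, the dimension of $\T^r_n/\T^{r-1}_n$ is the binomial coefficient
{\rm(\ref{pascal})}.
\end{cor}

\begin{proof}
The words of $\U$ are counted by weight and length by $G=(1-X^2)/(1-X^2-XY)$, and those
of $\W$ by $(1-XY)G$. By Theorem \ref{alt} the dimensions have generating function
\[
(1-XY)G+E(X)YG=1+\frac{X^2(1+X)Y}{1-X^2-XY}
=1+\sum_{r\ge1}\frac{X^{r+1}(1+X)}{(1-X^2)^r}Y^r,
\]
and the coefficient of $X^nY^r$ is (\ref{pascal}).
\end{proof}

In weight 7, for instance, the dimensions in depths $1,\dots,6$ are $1,3,3,4,1,1$.

\section{Odd arguments}

Let $N(n,r)$ be the number of strings of $r$ odd integers, each at least 3, with sum
$n$. For $n\ge3r$ and $n\equiv r\pmod 2$ it equals $\binom{(n-r)/2-1}{r-1}$, which for
fixed $r$ is asymptotic to $(n/2)^{r-1}/(r-1)!$. Let $\nu(n,r)$ be the dimension of the
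space of linear relations mod $\C^{r-1}$ among the multiple $t$-values with these
argument strings. It is also the codimension of the span of their leading terms among
the words of weight $n$ and length $r$ in $f_3,f_5,\dots$.

The motivic form of the conjecture of Kaneko and Tsumura says that $\nu(n,r)$ is always
0, and for $r\le3$ this follows from \cite{JL}. In any fixed depth we can show that
$\nu(n,r)/N(n,r)$ tends to zero.

\begin{prop}
For all $n$ and $r\ge1$, we have $\nu(n,r)\le8r^3n^{r-3/2}$.
\end{prop}

\begin{proof}
For odd $m\ge3$, the operator $D_m$ preserves the ideal of $\Y$ generated by $y_1$ and
the $y_k$ with $k$ even. Indeed, if $k$ is even then $\de_my_k$ has length 2 and odd
weight, so each of its words contains a letter of even index. Let $V_{n,r}$ be the part
of the quotient of weight $n$ and length $r$. By Proposition \ref{lead}, $\nu(n,r)$ is
the nullity of the map $y_{m_1}\cdots y_{m_r}\mapsto D_{m_1}\cdots D_{m_r}1$ from
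$V_{n,r}$ to itself. In particular $\nu(n,1)=0$.

For $r\ge2$ this map is the composite of
\[
y_{m_1}\cdots y_{m_r}\mapsto c_{m_1}y_{m_1}(D_{m_2}\cdots D_{m_r}1)
\]
with $1+F$, where $F(y_mw)=c_m^{-1}\de_mw$. Hence
\[
\nu(n,r)\le\dim\ker(1+F)+\sum_m\nu(n-m,r-1).
\]
Since $F$ acts as $-1$ on $\ker(1+F)$, the dimension of this kernel is at most the
squared Hilbert--Schmidt norm $\sum\|F(y_mw)\|^2$, summed over the words $y_mw$ of
$V_{n,r}$.

By Eq. (\ref{delta}), $\de_mw$ is a sum of $2(r-1)$ vectors, each of squared norm at
most
\[
\sum_j\binom{m-1}j^2=\binom{2m-2}{m-1}\le\frac{4^{m-1}}{\sqrt m}\le\frac{c_m^2}{\sqrt m}.
\]
For each $m$ there are at most $n^{r-2}$ words $w$. Therefore
\[
\dim\ker(1+F)\le4(r-1)^2n^{r-2}\sum_{m\le n}\frac1{\sqrt m}\le8(r-1)^2n^{r-3/2},
\]
and the result follows by induction on $r$.
\end{proof}

\end{document}
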